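\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tcolorbox,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{goal}{Goal}

\newcommand{\eps}{\epsilon}
\newcommand{\dm}{\mathsf{Dm}}
\newcommand{\sur}{\mathsf{sur}}
\newcommand{\sso}{\mathsf{SSO}}
\newcommand{\ma}{\mathcal{A}}
\newcommand{\mc}{\mathcal{C}}
\newcommand{\ms}{\mathcal{S}}
\newcommand{\mv}{\mathcal{V}}
\newcommand{\mx}{\mathcal{X}}

\title{Light Spanners Without a Cluster Hierarchy:\\ A Short Proof of Fine-Grained Optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le and Solomon proved that every $K_r$-minor-free graph has a $(1+\eps)$-spanner of lightness $\tilde O(\frac r\eps+\frac1{\eps^2})$, and that this is tight up to logarithmic factors. Their upper bound comes from a general transformation of sparse spanners into light ones, which rests on an intricate hierarchy of clusters developed over two papers.

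We give a short proof that uses no hierarchy. The potential at a distance scale is defined as the optimum of a covering problem, so it is monotone in the scale by definition. What remains is one inequality about a single scale. This inequality shows directly that the greedy spanner has lightness $O\big((\frac{r\sqrt{\log r}}{\eps}+\frac1{\eps^2})\log\frac2\eps\big)$. It also gives the general transformation, in polynomial time and in both stretch regimes. The only external result used for the upper bounds is the edge density of minor-free graphs. We include a short proof of the matching lower bound.
\end{abstract}

\section{Introduction}

Let $G=(V,E,w)$ be a connected graph with positive edge weights. A spanning subgraph $H$ is a \emph{$t$-spanner} of $G$ if $d_H(u,v)\le t\cdot d_G(u,v)$ for all $u,v\in V$~\cite{PS89}. The number $t$ is the \emph{stretch}. The \emph{lightness} of $H$ is $w(H)/w(T)$, where $T$ is a minimum spanning tree (MST) of $G$. The \emph{greedy} $t$-spanner~\cite{ADDJS93} is built by scanning the edges in nondecreasing order of weight, and keeping an edge $e$ when the current distance between its endpoints exceeds $t\cdot w(e)$.

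\paragraph{Minor-free graphs.}
In planar graphs the greedy $(1+\eps)$-spanner has lightness $O(1/\eps)$~\cite{ADDJS93}. For $K_r$-minor-free graphs, Grigni and Sissokho~\cite{GS02} obtained a bound that is logarithmic in the number of vertices. Borradaile, Le and Wulff-Nilsen~\cite{BLW17} obtained $\tilde O(r/\eps^3)$, where $\tilde O$ hides factors polylogarithmic in $r$ and $1/\eps$. The main result of Le and Solomon~\cite{LS2} is that the right bound is $\tilde\Theta(r/\eps+1/\eps^2)$.

\paragraph{General graphs.}
The proofs in~\cite{BLW17,LS2} descend from the hierarchical clustering that Chechik and Wulff-Nilsen~\cite{CW16} devised for general graphs. In that setting, Bodwin~\cite{Bod25} has since replaced the hierarchy with a path-counting argument. We know of no such alternative for minor-free graphs. For example, the later work of Bodwin, Hoppenworth and Tan~\cite{BHT25} invokes the charging scheme of~\cite{BLW17} as a black box.

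\subsection{Research Agenda: From Many Scales to One}

In~\cite{LS2}, which builds on~\cite{LS1}, the clusters of each level are assembled from those of the previous level in five or six steps. One and the same clustering must pay for edges of every type and restore the invariants for the next level. This calls for separate treatments of high-degree nodes, branching nodes, far and close edges, ends of paths and a degenerate case. It also calls for two clustering procedures from~\cite{LS19}.

\begin{goal}\label{goal}
Prove the optimal lightness bound by an argument about one scale, with no structure passed from one scale to the next.
\end{goal}

\subsection{Our Contribution}

We meet Goal~\ref{goal} and obtain a short proof of the main theorem of~\cite{LS2}.

\begin{theorem}\label{thm:minor}
Let $r\ge3$ and $\eps\in(0,1)$. The greedy $(1+\eps)$-spanner of any $K_r$-minor-free graph has lightness
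$O\big((\frac{r\sqrt{\log r}}{\eps}+\frac1{\eps^2})\log\frac2\eps\big)$.
\end{theorem}

The same argument gives the general transformation of~\cite{LS2}, whose setting we recall. An \emph{$(L,\eps,\beta)$-cluster graph} with respect to a subgraph $H\subseteq G$ has a node set $\mv$ consisting of disjoint sets $C\subseteq V$, where each induced subgraph $H[C]$ has diameter at most $\beta\eps L$. Each of its edges is an edge of $G$, of weight in $[L,2L)$, between two of these sets. Given such a graph, a \emph{sparse spanner oracle} ($\sso$) returns in polynomial time a set $F^*\subseteq E$ such that:
\begin{itemize}[noitemsep]
\item \textbf{(Sparsity)} $w(F^*)\le\chi|\mv|L$.
\item \textbf{(Stretch)} $d_{H+F^*}(u,v)\le t(1+s_{\sso}(\beta)\eps)\,w(uv)$ for each edge $uv$ of the cluster graph.
\end{itemize}

\begin{theorem}\label{thm:framework}
Let $\eps\in(0,1)$ and $t\ge1+\eps$. Given an $\sso$ for $G$, one can construct in polynomial time a spanner of stretch $t(1+(s_{\sso}(1)+1)\eps)$ and lightness $O\big((\frac\chi\eps+\frac1{\eps^2})\log\frac2\eps\big)$. For $t\ge2$ the lightness is $O\big((\frac\chi\eps+1)\log\frac2\eps\big)$.
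\end{theorem}

For completeness we also prove their lower bound.

\begin{theorem}\label{thm:lower}
Let $r\ge6$, $\eps\in(0,1)$ and $n\ge r+(1/\eps)^{1/\eps}$. There is a $K_r$-minor-free graph on $n$ vertices all of whose $(1+\eps)$-spanners have lightness $\Omega(\frac r\eps+\frac1{\eps^2})$.
\end{theorem}

\subsection{A Single-Scale Framework}\label{sec:overview}

Fix an MST $T$, and view each of its edges $e$ as a segment of length $w(e)$. A \emph{point} is a vertex or an interior point of such a segment. If $T\subseteq H\subseteq G$, then $d_H$ extends to points by subdividing edges. We write $\dm_H(B)$ for the largest $d_H$-distance between two points of a set $B$.

\begin{definition}[Skeleton and Potential]\label{def:skeleton}
An \emph{$s$-skeleton} of $H$ is a finite nonempty family $\ms$ of finite nonempty sets of points, with repetitions allowed. Its members are called \emph{bags}, and each bag $B$ has a \emph{price} $p(B)$. We require that:
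\begin{enumerate}[noitemsep,label=(\arabic*)]
\item $\dm_H(B)\le p(B)\le s$ for every bag $B$;
\item the intersection graph of the bags is connected;
\item every vertex is within $d_H$-distance $s$ of some bag.
\end{enumerate}
The \emph{potential} $\Phi_H(s)$ is the infimum of the total price $p(\ms)$ over all $s$-skeletons of $H$.
\end{definition}

The only clusters we need are the Voronoi cells of a net. They are chosen afresh at each scale.

\begin{definition}[$\delta$-Clustering]
Choose a maximal set of vertices, called \emph{centers}, at pairwise $d_H$-distances greater than $6\delta$. Take a shortest-path forest of $H$ that joins every vertex to a nearest center. The vertex sets of its trees are the \emph{clusters} of a \emph{$\delta$-clustering} of $H$.
\end{definition}

Each vertex is within $6\delta$ of its center along the forest, so each cluster induces a subgraph of $H$ of diameter at most $12\delta$.

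\begin{definition}[$(L,K)$-Shortcut Set]
A set $F\subseteq E\setminus E(H)$ is an \emph{$(L,K)$-shortcut set} for $H$ if every $e=uv\in F$ satisfies
\[
L\le w(e)<2L\qquad\text{and}\qquad d_{H+F-e}(u,v)>w(e)+L/K.
\]
\end{definition}

Let $\deg_F(C)$ be the number of edges of $F$ with an endpoint in $C$, and let $x^+=\max\{x,0\}$. Both upper bounds follow from the next theorem, in which $K$ plays the role of $1/\eps$. Item~(2) is the main inequality. Item~(1) is a step in its proof that we use once more for stretch $t\ge2$.

\begin{theorem}\label{thm:scale}
Let $K\ge1$ be an integer, $L>0$ and $\delta=\frac{L}{50K}$. Let $T\subseteq H\subseteq G$, let $\mc$ be a $\delta$-clustering of $H$, and let $F$ be an $(L,K)$-shortcut set for $H$. Put
\[
\Delta=\Phi_H(\delta)-\Phi_{H+F}(30L).
\]
\begin{enumerate}[label=(\arabic*)]
\item Let $\mx_1,\mx_2,\ldots\subseteq\mc$ be disjoint groups of clusters, where the centers in each group are pairwise within distance $25L$ in $H+F$. Then $\sum_a(|\mx_a|-1500K)^+\le\Delta/\delta$.
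\item $\sum_{C\in\mc}\min\{\deg_F(C),K\}=O(K^2\Delta/L)$.
\end{enumerate}
\end{theorem}

To prove it, we take a nearly optimal skeleton at scale $\delta$ and exhibit cheaper skeletons at scale $30L$. We get them by merging bags or by pruning leaves. Since the potential is an infimum, each such modification bounds $\Delta$ from below \emph{on its own}. The modifications need not be compatible with one another, and none is kept for the next scale. This is the source of the simplification.

\paragraph{Relation to earlier ideas.}
Paying for edges with the diameter saved by merging comes from~\cite{CW16,BLW17,LS1,LS2}. The degree threshold of order $1/\eps$ is used in~\cite{LS19,LS2}. So is the observation that the savings of several shortcuts from one cluster to a path add up; Claim~\ref{clm:arm} is a version of it (compare~\cite[Appendix~A]{LS2}). Our potential is a variant of the one-dimensional Hausdorff premeasure, and bounding a sum over scales by a length recalls Jones's traveling salesman theorem~\cite{Jon90}. Section~\ref{sec:sum} uses the selection rule of the Vitali covering lemma. To our knowledge, the use of Definition~\ref{def:skeleton} for spanners and the resulting single-scale proof are new.

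\subsection{Glossary}

\begin{center}
\begin{tabular}{|l|l|}\hline
\textbf{Notation}&\textbf{Meaning}\\\hline
$L,K,\delta$&Edge scale, degree threshold, and cluster scale $\delta=L/(50K)$.\\\hline
$\ms,B,p$&A skeleton, a bag, and the price function.\\\hline
$\Phi_H(s)$&Infimum price of an $s$-skeleton of $H$.\\\hline
$F$&A shortcut set.\\\hline
$\Delta$&The drop in potential between scales $\delta$ and $30L$.\\\hline
\end{tabular}
\end{center}

The proof of Theorem~\ref{thm:minor} consists of Sections~\ref{sec:prelim}, \ref{sec:minor} and~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

We scale the weights so that the smallest is $1$. To bound the stretch of a subgraph, it suffices to consider the endpoints of edges of $G$. The first two observations are standard~\cite{ADDJS93,BLW17}.

\begin{observation}\label{obs:greedy}
Suppose the edges of $F$ are added to a graph $H$ in nondecreasing order of weight, each edge $e=uv$ at a time when the distance between $u$ and $v$ exceeds $t\cdot w(e)$. Then $d_{H+F-e}(u,v)>t\cdot w(e)$ for every $e=uv\in F$.
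\end{observation}
\begin{proof}
Take any cycle of $H+F$ through $e$, and let $f$ be the edge of $F$ on it that was added last. The cycle has weight more than $(1+t)w(f)\ge(1+t)w(e)$.
\end{proof}

\begin{observation}\label{obs:simple}
In the setting of Theorem~\ref{thm:scale}, every edge of $F$ joins two distinct clusters, and no two edges of $F$ join the same pair.
\end{observation}
\begin{proof}
An edge inside a cluster would have a detour of length at most $12\delta$. Of two edges joining the same pair, the heavier one, $e$, would have a detour of length at most $w(e)+24\delta$. Both are impossible since $L/K=50\delta$.
\end{proof}

\begin{observation}\label{obs:mono}
If $T\subseteq H\subseteq H'\subseteq G$ and $0<s\le s'$, then $0\le\Phi_{H'}(s')\le\Phi_H(s)\le w(T)$.
\end{observation}
\begin{proof}
An $s$-skeleton of $H$ is an $s'$-skeleton of $H'$. For the last inequality, cut the edges of $T$ into segments of length at most $s$. Make the two ends of each segment a bag, priced at the length of the segment.
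\end{proof}

\begin{lemma}\label{lm:telescope}
Let $T\subseteq H_i\subseteq H_i+F_i\subseteq H_{i+1}\subseteq G$ for all $i\ge0$, and put
\[
\Delta_i=\Phi_{H_i}\big(\tfrac{2^i}{50K}\big)-\Phi_{H_i+F_i}(30\cdot2^i).
\]
Then $\sum_i\Delta_i\le\lceil\log_2(1500K)\rceil\cdot w(T)$.
\end{lemma}
\begin{proof}
Let $b=\lceil\log_2(1500K)\rceil$ and $\phi_i=\Phi_{H_i}(\frac{2^i}{50K})$. By Observation~\ref{obs:mono}, $0\le\Delta_i\le\phi_i-\phi_{i+b}$. The sum is therefore at most $\phi_0+\dots+\phi_{b-1}\le b\cdot w(T)$.
\end{proof}

\section{Applications}

We now derive the upper bounds from Theorem~\ref{thm:scale}. Throughout this section $K=\lceil1/\eps\rceil$, and $\Delta_i$ is as in Lemma~\ref{lm:telescope}.

\subsection{Light Spanners for Minor-Free Graphs}\label{sec:minor}

\begin{lemma}[Kostochka~\cite{Kos84}, Thomason~\cite{Tho84}]\label{lm:density}
There is $\sigma=O(r\sqrt{\log r})$ such that every simple $K_r$-minor-free graph on $n$ vertices has at most $\sigma n$ edges.
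\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
The greedy algorithm keeps every edge that Kruskal's algorithm keeps, so the spanner contains an MST $T$. Let $F_i$ be the set of its other edges with weight in $[2^i,2^{i+1})$. Put $H_0=T$ and $H_{i+1}=H_i+F_i$.

Fix $i$ and let $L=2^i$. By Observation~\ref{obs:greedy}, applied to the whole run of the algorithm, $F_i$ is an $(L,K)$-shortcut set for $H_i$. For an $\frac{L}{50K}$-clustering of $H_i$, Theorem~\ref{thm:scale} gives
\[
M:=\sum_C\min\{\deg_{F_i}(C),K\}=O(K^2\Delta_i/L).
\]
At most $M$ edges of $F_i$ touch a cluster of degree less than $K$. The remaining edges run between clusters of degree at least $K$, and there are at most $M/K$ such clusters. On these clusters they form a simple graph by Observation~\ref{obs:simple}. This graph is a minor of $G$, because clusters are disjoint and connected. By Lemma~\ref{lm:density},
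\[
w(F_i)\le2L\,(M+\sigma M/K)=O(K^2+\sigma K)\,\Delta_i.
\]
Summing over $i$ with Lemma~\ref{lm:telescope} proves the theorem.
\end{proof}

\subsection{Light Spanners from Sparse Spanner Oracles}

We run the greedy algorithm with a degree threshold, and pass what it leaves to the oracle. The threshold is $K_0=K$ if $t<2$, and $K_0=1$ if $t\ge2$. We start from $H_0=T$.

\begin{tcolorbox}
\textbf{Constructing $H_{i+1}$:} Let $L=2^i$, and let $E_i$ be the set of edges of weight in $[L,2L)$.
\begin{itemize}
\item \textbf{(Step 1).} Take an $\frac{L}{50K_0}$-clustering of $H_i$ and set $F_i=\emptyset$. Scan $E_i$ in nondecreasing order of weight. Add $uv$ to $F_i$ if $d_{H_i+F_i}(u,v)>t\cdot w(uv)$ and at least one of the clusters of $u$ and $v$ has $\deg_{F_i}<K_0$. After the scan, call a cluster \emph{full} if it has $\deg_{F_i}\ge K_0$.
\item \textbf{(Step 2).} Take an $\frac{L}{50K}$-clustering of $H_i$, the same one as before if $K_0=K$. Let $\mv$ be the set of its clusters that meet a full cluster. Join each pair in $\mv$ by a lightest edge of $E_i$ between them, if there is one. Let $F_i^*$ be the output of the $\sso$ on this graph, and put $H_{i+1}=H_i+F_i+F_i^*$.
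\end{itemize}
\end{tcolorbox}

\begin{proof}[Proof of Theorem~\ref{thm:framework}]
The clusters in Step~2 induce subgraphs of diameter at most $\eps L/4$, so the oracle receives an $(L,\eps,1)$-cluster graph. Levels with $E_i=\emptyset$ can be skipped, and the potential is never computed. The running time is thus polynomial.

\emph{Stretch.} If $uv\in E_i$ has $d_{H_i+F_i}(u,v)>t\cdot w(uv)$ after Step~1, then both $u$ and $v$ lie in full clusters. Hence they lie in clusters of $\mv$, which are distinct because $d_{H_i}(u,v)>L$. The oracle was given an edge between these two clusters of weight at most $w(uv)$. Therefore
\[
d_{H_{i+1}}(u,v)\le t(1+s_{\sso}(1)\eps)\,w(uv)+\eps L/2\le t(1+(s_{\sso}(1)+1)\eps)\,w(uv).
\]

\emph{Weight.} Since $t-1\ge1/K_0$, Observation~\ref{obs:greedy} shows that $F_i$ is an $(L,K_0)$-shortcut set for $H_i$. It is then also an $(L,K)$-shortcut set. Apply Theorem~\ref{thm:scale}(2) with parameter $K_0$ to the clusters of Step~1. The corresponding drop in potential is at most $\Delta_i$ by Observation~\ref{obs:mono}, so
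\[
M:=\sum_C\min\{\deg_{F_i}(C),K_0\}=O(K_0^2\Delta_i/L).
\]
Each edge added in Step~1 increases this sum, so $|F_i|\le M$. There are at most $M/K_0$ full clusters.

We claim that $|\mv|=O(K\Delta_i/L)$. If $K_0=K$, then $\mv$ is the set of full clusters and we are done. If $K_0=1$, assign each member of $\mv$ to a full cluster that it meets. This gives $O(\Delta_i/L)$ groups, each with centers pairwise within distance $L$. Theorem~\ref{thm:scale}(1) with parameter $K$ gives $|\mv|\le1500K\cdot O(\Delta_i/L)+50K\Delta_i/L$, as claimed.

Level $i$ thus adds weight at most $2LM+\chi|\mv|L=O(K_0^2+\chi K)\Delta_i$. Lemma~\ref{lm:telescope} gives both lightness bounds.
\end{proof}

\section{Lightness Lower Bounds}

The two graphs below are essentially those of~\cite{LS2}. In the second, we replace their Euclidean weights with weights that depend linearly on the level. This shortens the calculation, though the graph is no longer geometric.

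\begin{proof}[Proof of Theorem~\ref{thm:lower}]
It suffices to attain the larger of the two terms. We may use fewer than $n$ vertices, since pendant edges of negligible weight can be attached.

\emph{Case 1: $r>1/\eps$.} Split the vertices of $K_{r-1}$ into two nearly equal halves. Give weight $2\eps$ to the edges inside a half and weight $1$ to the $\Omega(r^2)$ crossing edges. A detour for a crossing edge has length at least $1+\min\{1,2\eps\}>1+\eps$, so a $(1+\eps)$-spanner keeps all crossing edges. The MST has weight at most $1+2\eps r\le3\eps r$. The lightness is therefore $\Omega(r/\eps)$.

\emph{Case 2: $r\le1/\eps$.} Let $k=\lfloor\frac1{3\eps}\rfloor\ge2$ and $N=(2k)^k$. Start with the path $0,1,\dots,N$ with unit weights. For each level $i=1,\dots,k$, cut the path into blocks of length $(2k)^i$. In each block, let $x_0<\dots<x_{2k}$ be the multiples of $(2k)^{i-1}$, and add the chords $x_ax_{a+k}$ for $0\le a\le k$. These chords have span $\ell_i=k(2k)^{i-1}$, and we give them weight $(1-\frac i{2k})\ell_i$. Every edge weighs at least half its span. Hence the chords weigh at least $kN/4$ per level and $k^2N/4$ in total, while the MST weighs at most $N$.

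Let $e$ be a chord of level $i$, and let $P$ be another path between its endpoints. Then $w(P)\ge w(e)+\frac{\ell_i}{2k}$, for the following reasons.
\begin{itemize}[noitemsep]
\item If $P$ uses a chord of a higher level, then $w(P)\ge k\ell_i\ge2\ell_i$.
\item If $P$ uses another chord of level $i$, that chord weighs $w(e)$. One of its ends differs from both ends of $e$ by at least $\ell_i/k$, so the rest of $P$ weighs at least $\frac{\ell_i}{2k}$.
\item Otherwise each edge of $P$ weighs at least $1-\frac{i-1}{2k}$ times its span, and the spans sum to at least $\ell_i$.
\end{itemize}
As $\frac1{2k}>\eps$, a $(1+\eps)$-spanner keeps all chords and has lightness at least $k^2/4=\Omega(1/\eps^2)$.

It remains to exclude a $K_6$ minor. Let $\Gamma$ be the cycle $x_0x_1\cdots x_{2k}x_0$ together with the chords $x_ax_{a+k}$. The graph $\Gamma-x_k$ consists of a ladder, which is outerplanar, and the path $x_1x_0x_{2k}x_{2k-1}$. So $\Gamma-x_k$ is planar, and $\Gamma$ has no $K_6$ minor. Take one copy of $\Gamma$ per block, and identify its edge $x_0x_{2k}$ with the corresponding edge $x_ax_{a+1}$ of the parent block, if there is one. Gluing along a single edge creates no $K_6$ minor, and our graph is a subgraph of the result.
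\end{proof}

\section{Single-Scale Framework: Proof of Theorem~\ref{thm:scale}}\label{sec:proof}

Write $H'=H+F$. If $\dm_H(V)\le3\delta$, then there is only one cluster and $F=\emptyset$, so the theorem follows from $\Delta\ge0$. Assume from now on that $\dm_H(V)>3\delta$. Fix any $D>\Delta$. It suffices to prove both items with $D$ in place of $\Delta$.

\subsection{Choosing a Skeleton}

\begin{lemma}\label{lm:normal}
$H$ has a $4\delta$-skeleton $\ms$ with $p(\ms)\le\Phi_{H'}(30L)+D$, in which every price is at least $\delta$ and every vertex is within distance $\delta$ of a bag.
\end{lemma}
\begin{proof}
Since $D>\Delta$, some $\delta$-skeleton of $H$ satisfies the bound on the total price. Call a bag \emph{cheap} if its price is less than $\delta$. While two cheap bags intersect, replace them with their union and add their prices. All prices stay below $2\delta$ and still bound the diameters.

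The process cannot end with a family consisting of one cheap bag, as $\dm_H(V)>3\delta$. So, by connectivity, each remaining cheap bag meets a bag that is not cheap. Assign it to one such bag, and unite every non-cheap bag with the bags assigned to it. The diameter of this union is at most $\delta+2\delta+\delta$. It is also at most the total price of its parts. Price the union at the smaller of these two numbers, which is at least $\delta$. These operations preserve connectivity and the set of covered points, and they do not increase the total price.
\end{proof}

Fix this skeleton $\ms$. By the definition of the potential,
\begin{equation}\label{eq:opt}
\text{every $30L$-skeleton of $H'$ has price at least }p(\ms)-D.
\end{equation}
For each cluster, choose a bag within $d_H$-distance $\delta$ of its center, and call it the \emph{home} of the cluster. Distinct clusters have distinct homes, because centers are more than $\delta+4\delta+\delta$ apart. Every vertex is within $d_H$-distance $7\delta$ of the home of its cluster.

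\subsection{Merging and Pruning}

For a nonempty subfamily $\ma\subseteq\ms$, let $\dm(\ma)$ be the diameter in $H'$ of the union of its bags. The \emph{surplus} of $\ma$ is $\sur(\ma)=p(\ma)-\dm(\ma)$.

\begin{lemma}[Merging]\label{lm:merge}
Suppose no two of $\ma_1,\ma_2,\ldots\subseteq\ms$ share a bag, and $\dm(\ma_a)\le30L$ for every $a$. Then $\sum_a\sur(\ma_a)\le D$.
\end{lemma}
\begin{proof}
Replace each $\ma_a$ with the union of its bags, priced at $\dm(\ma_a)$. The result is a $30L$-skeleton of $H'$, so~\eqref{eq:opt} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scale}(1)]
The homes of the clusters in $\mx_a$ form a family of diameter at most $25L+10\delta\le30L=1500K\delta$. Its surplus is thus at least $\delta(|\mx_a|-1500K)$. Apply Lemma~\ref{lm:merge} to the groups for which this number is positive.
\end{proof}

Fix a spanning tree $\tau$ of the intersection graph of $\ms$. Perform $h=150K$ rounds, each of which deletes all current nodes of degree at most one. The surviving bags are \emph{inner}, and the deleted bags are \emph{outer}.

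\begin{lemma}[Pruning]\label{lm:prune}
There are at most $D/\delta$ outer bags.
\end{lemma}
\begin{proof}
If there are inner bags, they form a subtree of $\tau$, and every bag is within $h$ hops of it. In this case keep only the inner bags. Otherwise every bag is within $h$ hops of a bag that was deleted last. In this case keep only one point of that bag, as a bag of price $0$.

In both cases every vertex is within distance $\delta+4\delta(h+1)\le30L$ of what we keep. We have obtained a $30L$-skeleton of $H'$ and saved at least $\delta$ per outer bag. The lemma follows from~\eqref{eq:opt}.
\end{proof}

\subsection{The Surplus Around One Cluster}

Write $k(C)=\min\{\deg_F(C),K\}$. The next lemma considers a long path of bags through the home of $C$. An edge of $F$ that leaves $C$ and lands off this path adds to the price. An edge that lands on the path reduces the diameter.

\begin{lemma}\label{lm:local}
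If the home of a cluster $C$ is inner, then it belongs to a family $\ma_C\subseteq\ms$ with $\dm(\ma_C)\le7L$ and $\sur(\ma_C)\ge k(C)\,\delta$.
\end{lemma}
\begin{proof}
Let $B_0$ be the home of $C$. A bag that survives a round has two neighbors at the start of that round. Hence $\tau-B_0$ contains two disjoint paths of $h$ bags each, both starting at neighbors of $B_0$. Each has price at least $h\delta=3L$. Truncate them so that their prices $m_1,m_2$ lie in $[3L,3L+4\delta]$, and call them the \emph{arms}.

Choose $k(C)$ edges of $F$ incident to $C$. The \emph{target} of such an edge is the home of the cluster at its other end. By Observation~\ref{obs:simple}, the targets are distinct from each other and from $B_0$. Say that $k_1$ of them lie on the first arm, $k_2$ on the second, and $k_0$ on neither. Let $\ma_C$ consist of $B_0$, the two arms and the targets. Then
\begin{equation}\label{eq:price}
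p(\ma_C)\ge p(B_0)+m_1+m_2+k_0\delta.
\end{equation}
For $a=1,2$ put $\rho_a=m_a-k_a\delta$. Since $K\delta=L/50$, we have $\rho_a\ge2.9L$.

\begin{claim}\label{clm:arm}
Every point in a bag of arm $a$ is within distance $\rho_a$ of the set $B_0$ in $H'$.
\end{claim}
\begin{proof}
Write $m=m_a$ and $j=k_a$. The \emph{position} of a bag on the arm is the price of the arm up to and including that bag. The position of $B_0$ is $0$. Consecutive bags intersect, which has two consequences in $H$. A point in the bag at position $q$ is within distance $q$ of $B_0$. Any two points in the bags at positions $q$ and $q'$ are within distance $|q-q'|+4\delta$.

Let $u_1v_1,\dots,u_jv_j$ be the chosen edges with targets on this arm, where $u_i\in C$. Let $w_i$ be their weights and $q_1<\dots<q_j$ the positions of their targets. Put $q_0=w_0=0$, and let $u_0=v_0$ be the center of $C$. For $1\le i\le j$, walk in $H$ from $u_i$ to $u_{i-1}$, cross to $v_{i-1}$, and walk in $H$ to $v_i$. This route avoids the edge $u_iv_i$. As $F$ is a shortcut set,
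\[
w_i+50\delta<12\delta+w_{i-1}+\big(7\delta+(q_i-q_{i-1}+4\delta)+7\delta\big).
\]
That is, $w_i-w_{i-1}<q_i-q_{i-1}-20\delta$. Summing over $i$ gives
\begin{equation}\label{eq:gain}
w_j\le q_j-20j\delta.
\end{equation}

Now let $y$ be a point in the bag at position $q\le m$. If $q\le m-j\delta$, we are done. Otherwise $j\ge1$, and the route from $B_0$ to $y$ through $u_jv_j$ has length at most
\[
7\delta+w_j+7\delta+|q-q_j|+4\delta.
\]
If $q\ge q_j$, then by~\eqref{eq:gain} this is at most $q-20j\delta+18\delta\le m-j\delta$. If $q<q_j$, then $q_j-q\le m-q<j\delta$, and the length is at most $2L+j\delta+18\delta\le2.4L\le\rho_a$.
\end{proof}

Every point of a target is within distance $7\delta+2L+7\delta+4\delta\le\min\{\rho_1,\rho_2\}$ of $B_0$, by way of the corresponding edge of $F$. Together with Claim~\ref{clm:arm}, this shows that two points of $\ma_C$ that are not on the same arm are joined through $B_0$ by a route of length at most $\rho_1+p(B_0)+\rho_2$. Two points on the same arm are within distance $3L+4\delta\le\rho_1+\rho_2$. Therefore
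\[
\dm(\ma_C)\le p(B_0)+m_1+m_2-(k_1+k_2)\delta\le6L+12\delta\le7L.
\]
Subtracting the first of these bounds from~\eqref{eq:price} gives $\sur(\ma_C)\ge(k_0+k_1+k_2)\delta=k(C)\,\delta$.
\end{proof}

\subsection{Summing over Clusters: Proof of Theorem~\ref{thm:scale}(2)}\label{sec:sum}

By Lemma~\ref{lm:prune}, the clusters with outer homes contribute at most $KD/\delta$ to $\sum_Ck(C)$.

Scan the other clusters $C$ in nonincreasing order of $k(C)$. If $\ma_C$ shares a bag with $\ma_Z$ for some previously selected cluster $Z$, put $C$ in the group $\mx_Z$ of one such $Z$. Otherwise \emph{select} $C$ and start a group $\mx_C=\{C\}$.

No two families of selected clusters share a bag. So Lemmas~\ref{lm:merge} and~\ref{lm:local} give $\sum_Zk(Z)\le D/\delta$, where $Z$ ranges over the selected clusters. The centers in a group are pairwise within distance $3\cdot7L+2\delta\le25L$ in $H'$. So Item~(1) gives $\sum_Z(|\mx_Z|-1500K)^+\le D/\delta$. Finally, $k(C)\le k(Z)\le K$ for every $C\in\mx_Z$. Hence
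\[
\sum_Z\sum_{C\in\mx_Z}k(C)\le\sum_Zk(Z)\,|\mx_Z|
\le1500K\sum_Zk(Z)+K\sum_Z(|\mx_Z|-1500K)^+\le\frac{1501KD}{\delta}.
\]
In total, $\sum_{C\in\mc}k(C)\le1502KD/\delta=O(K^2D/L)$. Letting $D$ decrease to $\Delta$ completes the proof.\qed

\end{document}
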